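\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{The Levi Problem on Coverings of 1-Convex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MR Classification numbers: 32E40; 32E05; 32F10}

\begin{abstract}
Let $X$ be a 1-convex manifold with exceptional set $A$, and let $p:\tilde X\to X$ be a covering. If $A$ is a curve, $\tilde X$ is known to be holomorphically convex whenever $p^{-1}(A)$ is. We show that this fails when $\dim A=2$: the space $p^{-1}(A)$ can be Stein while $\tilde X$ has no plurisubharmonic exhaustion. We also show that the criterion fails for universal coverings with $A$ smooth and $\pi_1(X)=\Z^2$, and we give a condition under which it does hold.
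\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and main theorem}
A complex manifold $X$ is {\it 1-convex} if it is holomorphically convex and the union of its compact irreducible subvarieties of positive dimension is a compact analytic set $A$. This set is called the {\it exceptional set}. The basic examples are the strongly pseudoconvex domains, and $A$ has a basis of neighborhoods of that kind \cite{Gr}.

Let $p:\tilde X\to X$ be an unramified covering, not assumed regular, and put $\tilde A=p^{-1}(A)$. If $\tilde X$ is holomorphically convex, so is its closed subspace $\tilde A$. The Levi problem for $\tilde X$ asks for the converse:
\begin{equation}\label{Q}
\text{if $\tilde A$ is holomorphically convex, is $\tilde X$ holomorphically convex?}
\end{equation}
The answer is yes for $A=\emptyset$, by Stein's theorem on coverings \cite{St}, and for $\dim A=1$, by a theorem of Col\c toiu \cite{Co}. We show that it is no in the next dimension, even under the strongest convexity hypothesis on $\tilde A$. Throughout, psh stands for plurisubharmonic.

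\begin{theorem}\label{main}
There are a 1-convex manifold $X$ of dimension four, with exceptional set $A$ of dimension two, and a connected covering $p:\tilde X\to X$ such that
\begin{enumerate}
\item $\tilde A$ is a Stein space;
\item for every open neighborhood $U$ of $A$, the manifold $p^{-1}(U)$ has no psh exhaustion function, and so is not holomorphically convex.
\end{enumerate}
\end{theorem}

\subsection{Exceptional curves}
When $A$ is a curve, $\tilde A$ fails to be holomorphically convex exactly when it contains a {\it Nori string}, that is, a connected noncompact union of compact curves. Holomorphic functions are constant on such a string. The theorem of \cite{Co} says that this is the only obstruction; see also Napier \cite{Nap}.

A local version for arbitrary proper maps was stated by Ohsawa \cite{Oh} and proved in full by Col\c toiu and Diederich \cite{CD}. If a fiber is one-dimensional and its preimage in a covering is holomorphically convex, then the same is true of a neighborhood of the fiber. Theorem \ref{main}, applied to the contraction of $A$, shows that the bound on the dimension of the fiber is sharp even for modifications.

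\subsection{Exceptional surfaces}
Our $\tilde X$ contains no compact curves, so a different obstruction is needed. We take for $A$ two copies of an abelian surface $T$ that meet at one point. The surface $T$ has coverings biholomorphic to $(\C^*)^2$ that contain bordered curves of a fixed size whose boundaries are as small as we please. We string such coverings together in a chain, with the boundaries shrinking rapidly.

Inside $\tilde A$ these curves do no harm. The hull of a compact set reaches the next member of the chain in a single point, and stops there. Inside $\tilde X$ the hull contains a neighborhood of that point, hence the boundary of the next curve, hence the whole curve. It therefore runs along the entire chain.

Analytic discs that travel along a true Nori string were constructed by Col\c toiu and Joi\c ta \cite{CJ}. Our bordered curves come from the classical quasi-periods of an elliptic curve, as in Serre's example of an affine bundle biholomorphic to $(\C^*)^2$ \cite[Ch.~VI]{Ha}.

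\subsection{Regular coverings}
The covering in Theorem \ref{main} is not regular. Question \eqref{Q} has a negative answer for regular coverings as well.

\begin{theorem}\label{reg}
There is a 1-convex fourfold $X$ with smooth exceptional set and $\pi_1(X)=\Z^2$ whose universal covering has the following property: $\tilde A$ is noncompact and holomorphically convex, but every holomorphic function on $\tilde X$ is constant on $\tilde A$. The same happens for a regular covering, with group $\Z^2$, of a 1-convex threefold.
\end{theorem}

In the positive direction, Theorem \ref{pos} shows that a Lipschitz psh exhaustion of $\tilde A$ is enough when $\tilde A$ is Stein and $A$ is a smooth divisor with negative normal bundle. We do not decide whether a {\it regular} covering with $\tilde A$ Stein is always Stein.

\subsection{Related results}
Coverings of strongly pseudoconvex domains carry many holomorphic functions. Gromov, Henkin and Shubin \cite{GHS} showed that for regular coverings the square-integrable ones have infinite von Neumann dimension. Brudnyi \cite{Br} showed, for all coverings, that they interpolate square-summable data on any fiber over a point outside $A$. The failure in Theorem \ref{main} takes place along $\tilde A$, where these results say nothing.

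The corresponding question for projective manifolds is the Shafarevich conjecture, for which a counterexample has recently been announced \cite{OA}. Our constructions do not use it.

Section 2 describes how hulls spread along bordered curves, and Section 3 constructs the curves. The manifold $X$ is built in Section 4. Section 5 treats regular coverings and is independent of the others. Theorem \ref{main} is proved in Section 6.

\section{Hulls and Bordered Curves}

\begin{definition}
For a compact subset $K$ of a complex manifold $M$, put
\[\hat K_M=\{x\in M\mid u(x)\le\max_K u\ \text{ for every psh function $u$ on $M$}\}.\]
A {\rm bordered curve} in $M$ is a map $g:R\to M$, holomorphic near $R$, where $R$ is a compact connected Riemann surface with nonempty boundary $bR$.
\end{definition}

If $M$ is open in $M'$, then $\hat K_M\subset\hat K_{M'}$. If $M$ has a psh exhaustion, then $\hat K_M$ is relatively compact.

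We will use Siu's theorem \cite{Si}: {\it a closed Stein subvariety of a complex manifold has a Stein open neighborhood.}

\begin{lemma}\label{spread}
Let $Y$ be a closed Stein submanifold of $M$ and let $g:R\to Y$ be a bordered curve. If $g(bR)$ lies in the interior of $\hat K_M$, then so does $g(R)$. Interiors are taken in $M$.
\end{lemma}

\begin{proof}
Fix $z\in R$ and a Stein neighborhood $W$ of $Y$. By Cartan's Theorem A there are holomorphic vector fields $v_1,\dots,v_m$ on $W$ that span the tangent space at $g(z)$. For small $t\in\C^m$, the composition $\Phi_t$ of their flows for the times $t_1,\dots,t_m$ is defined and holomorphic near the compact set $g(R)$. For small $t$ we also have $\Phi_t(g(bR))\subset\hat K_M$.

If $u$ is psh on $M$, the maximum principle for $u\circ\Phi_t\circ g$ gives
\[u(\Phi_t(g(z)))\le\max_{bR}u\circ\Phi_t\circ g\le\max_Ku.\]
Thus $\Phi_t(g(z))\in\hat K_M$ for all small $t$. The map $t\mapsto\Phi_t(g(z))$ is a submersion at $0$, so these points fill a neighborhood of $g(z)$.
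\end{proof}

\section{Stein Coverings of an Abelian Surface}

Fix $\tau$ in the upper half-plane such that $1,\tau,\tau^2$ are linearly independent over $\mathbb Q$, for instance $\tau=\pi i$. Put
\[\Omega=\Z+\tau\Z,\qquad \Gamma=\Omega\times\Omega,\qquad T=\C^2/\Gamma,\qquad \lambda=(2,2\tau).\]
Then $T$ is a product of elliptic curves, and $\lambda/2\in\Gamma$. Write $B_\epsilon$ for the open ball of radius $\epsilon$ about $0$ in $\C^2$.

\subsection{Lattices close to a complex line}

\begin{lemma}\label{lattice}
For every $\eta>0$ there is $\mu\in\Gamma$ of the form
\[\mu=\sigma\lambda+\nu,\qquad {\rm Im}\,\sigma>1,\qquad \nu\perp\lambda,\qquad 0<|\nu|<\eta,\]
where orthogonality is Hermitian.
\end{lemma}

\begin{proof}
For integers $a,b,c$, the vector $\mu=(-c\tau,a+b\tau)$ lies in $\Gamma$ and
\[\det(\lambda,\mu)=2(a+b\tau+c\tau^2).\]
These numbers form a subgroup of $\C$ of rank three, which cannot be discrete. So there are $\mu_j\in\Gamma$ with $0\ne\det(\lambda,\mu_j)\to0$. Write $\mu_j=\sigma_j\lambda+\nu_j$ with $\nu_j\perp\lambda$. Since $|\det(\lambda,\mu_j)|=|\lambda||\nu_j|$, we have $0\neq\nu_j\to0$.

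Changing the sign of $\mu_j$ and adding an integer multiple of $\lambda$, we may assume ${\rm Im}\,\sigma_j\ge0$ and $|{\rm Re}\,\sigma_j|\le1/2$. If ${\rm Im}\,\sigma_j\le1$ for infinitely many $j$, the corresponding $\mu_j$ are bounded and take only finitely many values. This contradicts $0\ne\nu_j\to0$. So $\mu_j$ has the required form for large $j$.
\end{proof}

\subsection{Curves with small boundary}
For ${\rm Im}\,\sigma>1$, define
\[h_\sigma(z)=\lim_{N\to\infty}\sum_{n=-N}^N\pi\cot\pi(z+n\sigma).\]
As ${\rm Im}\,z\to\pm\infty$, $\cot\pi z$ tends to $\mp i$ exponentially fast and uniformly in ${\rm Re}\,z$. Pairing the terms with indices $n$ and $-n$, we see that the limit exists and is an odd meromorphic function with poles only on $\Z+\sigma\Z$. It satisfies
\begin{equation}\label{periods}
h_\sigma(z+1)=h_\sigma(z),\qquad h_\sigma(z+\sigma)=h_\sigma(z)-2\pi i,\qquad h_\sigma(1/2)=0.
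\end{equation}
The second identity follows by telescoping, and the third from the first together with oddness. The same pairing gives a constant $C_0$, independent of $\sigma$, with
\begin{equation}\label{bound}
|h_\sigma(z)-\pi\cot\pi z|\le C_0\qquad(0<|z|\le1/4).
\end{equation}

\begin{lemma}\label{curve}
For every $\epsilon>0$ there are a subgroup $\Lambda\subset\Gamma$ and a bordered curve $g:R\to Y=\C^2/\Lambda$ such that
\begin{enumerate}
\item $Y$ is biholomorphic to $(\C^*)^2$, and $\lambda/2\notin\Lambda$;
\item $g(bR)$ lies in the image of $B_\epsilon$;
\item $g(R)$ contains the image of $\lambda/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1/4]$ with $\rho|\lambda|<\epsilon/2$. By \eqref{bound}, there is $C_1$, independent of $\sigma$, with $|h_\sigma|\le C_1$ on the circle $|z|=\rho$. Take $\mu=\sigma\lambda+\nu$ from Lemma \ref{lattice} with $C_1|\nu|<\pi\epsilon$, and put $\Lambda=\Z\lambda+\Z\mu$. Since $\nu\ne0$, the vectors $\lambda,\mu$ form a basis of $\C^2$. This gives (1).

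Now set
\[g(z)=z\lambda-\frac{h_\sigma(z)}{2\pi i}\,\nu.\]
By \eqref{periods}, $g(z+1)=g(z)+\lambda$ and $g(z+\sigma)=g(z)+\mu$. So $g$ induces a holomorphic map to $Y$ from the torus $\C/(\Z+\sigma\Z)$ punctured at the origin. Let $R$ be this torus with the disc $|z|<\rho$ removed. On $bR$,
\[|g(z)|\le\rho|\lambda|+\frac{C_1|\nu|}{2\pi}<\epsilon,\]
which is (2). Finally, $1/2\in R$ and $g(1/2)=\lambda/2$.
\end{proof}

\section{A 1-Convex Neighborhood of Two Tori}

Let $o$ be the origin of $T$. We write $A=T_0\cup T_1$ for the subvariety $(T\times o)\cup(o\times T)$ of $T\times T$, and call $(o,o)$ its {\it node}.

\begin{lemma}\label{X}
There is a connected 1-convex fourfold $X$ whose exceptional set is isomorphic to $A$ and is a continuous retract of $X$.
\end{lemma}

\begin{proof}
Embed $T$ in $\mathbb P^N$. Choose coordinates so that $o=[1:0:\dots:0]$ and the hyperplane $x_0=0$ meets $T$ transversally, in a curve $D$. Put $x'=(x_1,\dots,x_N)$ and $\phi(x)=x'/x_0$. Then $\phi$ embeds $T\setminus D$ in $\C^N$, and $\phi(o)=0$.

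Blow up $T\times T$ along the disjoint smooth curves $D\times o$ and $o\times D$. These are divisors in $T_0$ and $T_1$ and miss the node. So the strict transform of $A$ is isomorphic to $A$, and we keep the same name for it. Consider
\[\Psi(x,y)=\phi(x)\otimes\phi(y)\in\C^N\otimes\C^N.\]
Where $x_0y_0\ne0$, this map is holomorphic and vanishes exactly on $A$.

Near a point of $D\times o$, choose $k\ge1$ with $x_k\neq0$. Take coordinates $(s,z)$ on the first factor with $s=x_0/x_k$, and coordinates $y\in\C^2$ centered at $o$ on the second. The blow-up has a chart $(s,z,v)$ with $y=sv$, in which $A=\{v=0\}$ and
\[\Psi=\frac{x'}{x_k}\otimes\frac{\phi(sv)}{s}.\]
The first factor never vanishes. The second is holomorphic, equals $d\phi_o(v)$ for $s=0$, and vanishes only for $v=0$. The situation over $o\times D$ is symmetric. Hence $\Psi$ is holomorphic, with zero set $A$, on the union $W$ of these charts and the set $x_0y_0\ne0$.

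Being a finite polyhedron, $A$ is a retract of some open neighborhood $W'\Subset W$. Take $c>0$ smaller than the minimum of $|\Psi|$ on the boundary of $W'$. Let $X$ be the component of $W'\cap\{|\Psi|<c\}$ that contains $A$. Then $\Psi$ maps $X$ properly into a ball, so $X$ is holomorphically convex.

Let $Z\subset X$ be a compact irreducible subvariety not contained in $A$. On $Z$ the map $\Psi$ is a nonzero constant $\xi\otimes\xi'$. By the formulas for $\Psi$, at every point of $Z$ the component $x$ lies on the line through $o$ and $[0:\xi]$, and $y$ lies on the line through $o$ and $[0:\xi']$. Since $T$ contains no line, $Z$ lies in one fiber of the blow-up. The part of such a fiber in $W$ is a point or is contained in $\C^2$, so $Z$ is a point. Thus $A$ is the exceptional set of $X$.
\end{proof}

\section{Regular Coverings}

In this section $A$ denotes a compact connected smooth hypersurface, with negative normal bundle, in some complex manifold. We recall a standard construction \cite{Gr}. Give $\mathcal O(A)$ a metric whose curvature is negative along $A$, let $s$ be its canonical section, and put $\varrho=|s|^2e^{C|s|^2}$ with $C$ large. Near $A$, in terms of a local equation $t$ for $A$,
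\begin{equation}\label{rho}
\varrho=|t|^2e^{\theta}\qquad\text{with $\theta$ smooth and strictly psh.}
\end{equation}
So $\varrho$ is psh, and strictly psh off $A$. For small $\epsilon$, the set $X_\epsilon=\{\varrho<\epsilon\}$ is a tubular neighborhood of $A$. It is strongly pseudoconvex, with exceptional set $A$.

\subsection{Examples}
The obstruction used here is of first order. It is of the same kind as the cohomological obstruction to extending a contraction from a divisor to its neighborhood; compare \cite{Fu}.

\begin{proof}[Proof of Theorem \ref{reg}]
Let $S$ be a connected projective manifold with an ample line bundle $L$ such that $H^1(S,L)\ne0$. We use two choices.
\begin{enumerate}
\item $S$ is a curve of genus at least two, and $L=K_S$.
\item $S$ is a smooth surface of bidegree $(4,1)$ in $\mathbb P^2\times\mathbb P^1$, and $L=\mathcal O(1,1)|_S$. This $S$ is simply connected by the Lefschetz theorem. The sequence $0\to\mathcal O(-3,0)\to\mathcal O(1,1)\to L\to0$ gives $H^1(S,L)\cong H^2(\mathbb P^2,\mathcal O(-3))=\C$.
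\end{enumerate}
Let $(c_{ij})$ be a cocycle for an open cover $(U_i)$ of $S$ that represents a nonzero class in $H^1(S,L)$. Regard sections of $L$ as fiberwise linear functions on the total space $N$ of $L^{-1}$. Glue the sets $N|_{U_i}\times\C$ by
\[w_i=w_j+c_{ij}\]
to obtain a manifold $Z'$. The lattice $\Omega$ acts on $Z'$ by translating $w$. Put $Z=Z'/\Omega$ and $E=\C/\Omega$.

The $c_{ij}$ vanish on the zero section of $N$, so the part of $Z$ over the zero section is $S\times E$. Blow up $Z$ along $S\times0$, and let $A\cong S\times E$ be the strict transform. Its normal bundle is $L^{-1}\boxtimes\mathcal O_E(-0)$, which is negative. Let $X=X_\epsilon$, and let $\tilde X\to X$ be the pullback of $Z'\to Z$. This covering is regular with group $\Omega$, and $\tilde A=S\times\C$ is holomorphically convex. In case (2), $\pi_1(X)=\Omega$ and $\tilde X$ is the universal covering.

Let $f$ be holomorphic on $\tilde X$. Its restriction to $\tilde A$ is an entire function $f_0(w)$. For $w\notin\Omega$, the manifolds $\tilde X$ and $Z'$ coincide near $S\times w$. Expanding in the fiber coordinate of $N$, we have over $U_i$
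\[f=f_0(w_i)+a_i(w_i)+\text{terms of higher order},\qquad a_i(w)\in H^0(U_i,L).\]
Comparing the linear terms over $U_i\cap U_j$ gives
\[a_j(w)-a_i(w)=f_0'(w)\,c_{ij}.\]
As $(c_{ij})$ is not a coboundary, $f_0'(w)=0$. Hence $f_0$ is constant.
\end{proof}

\subsection{Lipschitz exhaustions}

\begin{theorem}\label{pos}
Let $p$ be a covering of a neighborhood of $A$. Suppose that $\tilde A$ is Stein and has a psh exhaustion $\varphi$ that is Lipschitz for a metric lifted from $A$. Then $p^{-1}(X_\epsilon)$ is Stein for all small $\epsilon$.
\end{theorem}

\begin{proof}
We first extend $\varphi$ by gluing maxima, in the manner of Richberg \cite{Ri}. Choose finitely many charts $V_i\cong B\times\Delta$, products of a unit ball and a disc, each extending past its closure and with $A\cap V_i=B\times0$. Let $r_i:V_i\to A$ be the projections, and arrange that the sets $\frac12B\times\Delta$ cover $A$. Let $\eta_i:V_i\to[-1,0]$ be smooth, equal to $0$ over $\frac12B$ and to $-1$ outside $\frac34B\times\Delta$. By \eqref{rho}, the functions $\varrho^{1/4}e^{\delta\eta_i}$ are psh for some small $\delta>0$. On each component $V$ of $p^{-1}(V_i)$, lift $r_i$ to $r_V:V\to\tilde A$ and define the psh function
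\[u_V=\varphi\circ r_V+\varrho^{1/4}e^{\delta\eta_i}.\]

The projections are smooth and agree on $A$, and $\varphi$ is Lipschitz. So near $\tilde A$ we have $|\varphi\circ r_V-\varphi\circ r_{V'}|\le C\varrho^{1/2}$ on overlaps, with a uniform constant $C$. Take $\epsilon$ so small that
\begin{itemize}
\item $C\epsilon^{1/4}<1-e^{-\delta}$;
\item the sets $\frac12B\times\Delta$ cover $X_\epsilon$;
\item $X_\epsilon\cap V_i\subset B\times\frac12\Delta$ for each $i$.
\end{itemize}
Near a boundary point of $V$ in $p^{-1}(X_\epsilon)$, the cutoff of $V$ equals $-1$ and that of some other $V'$ equals $0$. There $u_V\le u_{V'}$. It follows that $u=\max_Vu_V$ is continuous and psh on $p^{-1}(X_\epsilon)$. Since $u\ge\varphi\circ r_V$ on $V$, the function $\Phi=u+(\epsilon-\varrho)^{-1}$ is a psh exhaustion.

By Siu's theorem there is a smooth function $\psi$ on $p^{-1}(X_\epsilon)$ that is strictly psh near $\tilde A$. For each $c$, the function $\psi+C_c\varrho$ is strictly psh near the compact set $\{\Phi\le c\}$ if $C_c$ is large. So $\psi+C_c\varrho+(c-\Phi)^{-1}$ is a continuous strictly psh exhaustion of $\{\Phi<c\}$.

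A manifold with such an exhaustion is Stein, and a sublevel set of a continuous psh function on a Stein manifold is Runge \cite{N2}. Thus $p^{-1}(X_\epsilon)$ is an increasing union of Stein open sets, each Runge in the next. Such a union is Stein \cite{St}.
\end{proof}

\begin{corollary}
Let $p$ be a connected regular covering of a tubular neighborhood of $A$, with abelian group. Then $p^{-1}(X_\epsilon)$ is Stein for small $\epsilon$ if and only if $\tilde A$ is Stein.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, note that $A$ is projective, so harmonic real $1$-forms on $A$ are locally differentials of pluriharmonic functions. Choose a homomorphism from the covering group onto $\Z^k$ with finite kernel, and represent its components by harmonic forms. Their primitives give a proper, Lipschitz, pluriharmonic map $v:\tilde A\to\mathbb R^k$. Apply Theorem \ref{pos} with $\varphi=|v|$.
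\end{proof}

\section{Main Theorem}

We return to $A=T_0\cup T_1$. Let $X$ be the manifold of Lemma \ref{X} and let $r:X\to A$ be a retraction. Fix a basis $U_0\supset U_1\supset\cdots$ of open neighborhoods of $A$, and fix $\delta>0$ such that $B_\delta$ embeds in $T$.

If $q:A'\to A$ is a local biholomorphism, put
\[X(A')=\{(x,a)\in X\times A'\mid r(x)=q(a)\}.\]
The projection $p:X(A')\to X$ is a local homeomorphism, and so makes $X(A')$ a complex manifold, with $p^{-1}(A)=A'$. It is a covering when $q$ is. If $A'$ is open in $A''$, then $X(A')$ is open in $X(A'')$.

Suppose that subgroups $\Lambda_0,\dots,\Lambda_n\subset\Gamma$ not containing $\lambda/2$ are given. Regard $Y_j=\C^2/\Lambda_j$ as a covering of $T_0$ for even $j$ and of $T_1$ for odd $j$. Let $a_j,b_j\in Y_j$ be the images of $0$ and $\lambda/2$. They are distinct points over the node.

\begin{definition}
The space $A_n$ is obtained from $Y_0,\dots,Y_n$ as follows. Identify $b_j$ with $a_{j+1}$ for $j<n$. At every other point over the node, attach a copy of $B_\delta$ by its center, and map it to the other torus.
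\end{definition}

The map $A_n\to A$ is a local biholomorphism. Whatever the choice of $\Lambda_{n+1}$, the space $A_n$ is an open subset of $A_{n+1}$: the ball attached at $b_n$ becomes the image of $B_\delta$ in $Y_{n+1}$. Let $M_{k,n}$ be the preimage of $U_k$ in $X(A_n)$. It is open in $M_{k,n+1}$ and contains each of $Y_0,\dots,Y_n$ as a closed submanifold.

\begin{lemma}\label{induct}
There are subgroups $\Lambda_n$ and compact sets $K_k\subset M_{k,k}$ such that every $Y_n$ is Stein and, whenever $k\le n$, the point $b_n$ is interior to the hull of $K_k$ in $M_{k,n}$.
\end{lemma}

\begin{rem}{\rm The manifold $M_{k,n}$ depends only on $\Lambda_0,\dots,\Lambda_n$. This is what allows us to choose $\Lambda_{n+1}$ after seeing how large the hulls are at $b_n$, so that no estimate of their size is needed.}\end{rem}

\begin{proof}
Take $\Lambda_0=0$, and let $K_0$ be a compact neighborhood of $b_0$ in $M_{0,0}$. Suppose the choices have been made up to the index $n$. Finitely many hulls are involved, and each has $b_n$ in its interior. So there is $\epsilon\in(0,\delta)$ such that, in the ball attached at $b_n$, the smaller ball $B_\epsilon$ is interior to the hull of $K_k$ in $M_{k,n}$ for every $k\le n$.

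Let $\Lambda_{n+1}$ and $g:R\to Y_{n+1}$ be given by Lemma \ref{curve} for this $\epsilon$. Since $M_{k,n}$ is open in $M_{k,n+1}$, the set $g(bR)$ is interior to the hull of $K_k$ in $M_{k,n+1}$. The submanifold $Y_{n+1}$ is closed and Stein, so by Lemma \ref{spread} the same is true of $g(R)$. In particular it is true of $b_{n+1}$. To complete the step, let $K_{n+1}$ be a compact neighborhood of $b_{n+1}$ in $M_{n+1,n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the $\Lambda_n$ as in Lemma \ref{induct}, and complete $\bigcup_nA_n$ to a covering of $A$ as follows. Enlarge each ball that is still attached to a copy of $\C^2$. At each nonzero point of $\Gamma$ in each of these planes, attach by its origin a new copy of $\C^2$ covering the other torus. Repeat this with the new planes, indefinitely.

In the resulting connected space $\tilde A$, every irreducible component is a covering of $T_0$ or of $T_1$. Every point over the node lies on exactly one component of each kind. So $\tilde A\to A$ is a covering, and each $A_n$ is open in $\tilde A$. Put $\tilde X=X(\tilde A)$. This is a covering of $X$, and it is connected because $X$ and $\tilde A$ are.

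The normalization of $\tilde A$ is a countable disjoint union of copies of $\C^2$ and $(\C^*)^2$. A reduced complex space with Stein normalization is Stein \cite{N1}. This proves (1).

Let $U$ be an open neighborhood of $A$, and choose $k$ with $U_k\subset U$. Each $M_{k,n}$ is open in $p^{-1}(U)$. By Lemma \ref{induct}, every psh function $u$ on $p^{-1}(U)$ therefore satisfies
\begin{equation}\label{final}
u(b_n)\le\max_{K_k}u\qquad(n\ge k).
\end{equation}
The $b_n$ are distinct points of a single fiber of $p$, so they leave every compact set. Hence $u$ is not an exhaustion. Taking $u=|f|$ in \eqref{final} shows that every holomorphic function $f$ on $p^{-1}(U)$ is bounded on the sequence $(b_n)$. This proves (2).
\end{proof}

\begin{corollary}
There is a smoothly bounded strongly pseudoconvex domain in a projective fourfold with a covering that contains no compact curve, induces a Stein covering of the exceptional set, and is not Stein.
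\end{corollary}

\begin{proof}
The manifold $X$ is open in a blow-up of $T\times T$. Let $U\Subset X$ be a connected strongly pseudoconvex neighborhood of $A$, and consider $p^{-1}(U)$. A compact irreducible curve in it would project into $A$, and so would lie in the Stein space $\tilde A$, which is impossible. The rest is Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{GHS}
\bibitem[Br]{Br} A. Brudnyi, {\it Holomorphic $L^p$-functions on coverings of strongly pseudoconvex manifolds}, arXiv:0712.4302.
\bibitem[Co]{Co} M. Col\c toiu, {\it Coverings of 1-convex manifolds with 1-dimensional exceptional set}, Comment. Math. Helv. {\bf 68} (1993), 469--479.
\bibitem[CD]{CD} M. Col\c toiu, K. Diederich, {\it On the coverings of proper families of 1-dimensional complex spaces}, Michigan Math. J. {\bf 47} (2000), 369--375.
\bibitem[CJ]{CJ} M. Col\c toiu, C. Joi\c ta, {\it Convexity properties of coverings of 1-convex surfaces}, arXiv:1110.5791.
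\bibitem[Fu]{Fu} A. Fujiki, {\it On the blowing down of analytic spaces}, Publ. Res. Inst. Math. Sci. {\bf 10} (1975), 473--507.
\bibitem[Gr]{Gr} H. Grauert, {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. {\bf 146} (1962), 331--368.
\bibitem[GHS]{GHS} M. Gromov, G. Henkin, M. Shubin, {\it Holomorphic $L^2$ functions on coverings of pseudoconvex manifolds}, Geom. Funct. Anal. {\bf 8} (1998), 552--585.
\bibitem[Ha]{Ha} R. Hartshorne, {\it Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.
\bibitem[Nap]{Nap} T. Napier, {\it Convexity properties of coverings of smooth projective varieties}, Math. Ann. {\bf 286} (1990), 433--479.
\bibitem[N1]{N1} R. Narasimhan, {\it A note on Stein spaces and their normalisations}, Ann. Scuola Norm. Sup. Pisa {\bf 16} (1962), 327--333.
\bibitem[N2]{N2} R. Narasimhan, {\it The Levi problem for complex spaces II}, Math. Ann. {\bf 146} (1962), 195--216.
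\bibitem[Oh]{Oh} T. Ohsawa, {\it On the stability of pseudoconvexity for certain covering spaces}, Nagoya Math. J. {\bf 147} (1997), 107--112.
\bibitem[OA]{OA} OpenAI, {\it A surface counterexample to Shafarevich holomorphic convexity}, preprint, 2026.
\bibitem[Ri]{Ri} R. Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.
\bibitem[Si]{Si} Y.-T. Siu, {\it Every Stein subvariety admits a Stein neighborhood}, Invent. Math. {\bf 38} (1976), 89--100.
\bibitem[St]{St} K. Stein, {\it \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. {\bf 7} (1956), 354--361.
\end{thebibliography}
\end{document}
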